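\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\E}{E}

\title{On bipartite subgraphs of $C_{2k}$-free graphs: a short proof of two theorems of Gr\'osz, Methuku and Tompkins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c$ be the largest fraction of the edges that can always be kept when a $C_6$-free graph is made bipartite and $C_4$-free. Gy\H ori, Kensell and Tompkins proved that $c\ge\frac38$. Gr\'osz, Methuku and Tompkins obtained the matching upper bound as a special case of either of two theorems about $C_{2k}$-free graphs. We give a short, self-contained proof of both theorems for all $k\ge2$.

We deduce them from a single statement about monochromatic hyperedges, which also contains the theorem of the same authors on $b$-colorable subhypergraphs of hypergraphs of large girth. Its proof follows a method of Ne\v set\v ril and R\"odl, and consists of a greedy construction and the estimate of one expected value.
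\end{abstract}

\section{Introduction}

For a graph or hypergraph $H$, we write $V(H)$ for its vertex set and $e(H)$ for the number of its edges. A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$, and it has \emph{girth greater than $g$} if it has no cycle of length at most $g$. Gy\H ori \cite{Gy} showed that the $4$-cycles of a bipartite $C_6$-free graph can be destroyed by deleting at most half of the edges. K\"uhn and Osthus \cite{KO} extended this to every $k\ge3$: a bipartite $C_{2k}$-free graph can be made $C_4$-free while keeping at least a $\frac1{k-1}$ fraction of its edges. For $C_6$-free graphs that need not be bipartite, the following is known.

\begin{thm}[Gy\H ori, Kensell and Tompkins \cite{GKT}]\label{thm:lower}
Every $C_6$-free graph $G$ has a bipartite $C_4$-free subgraph with at least $\frac38e(G)$ edges.
\end{thm}

The constant $\frac38$ is best possible. This is the case $k=3$ of either of the next two theorems, which are the main results of \cite{GMT}. The purpose of this paper is to give a simpler proof of them.

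\begin{thm}[Gr\'osz, Methuku and Tompkins {\cite[Theorem 1.3]{GMT}}]\label{thm:girth}
Let $k\ge2$ be an integer and let $\varepsilon>0$. There is a $C_{2k}$-free graph $G$ with $e(G)>0$ in which every bipartite subgraph $B$ of girth greater than $2k$ satisfies
\[
e(B)\le(1+\varepsilon)\left(1-\frac1{2^{2k-2}}\right)\frac2{2k-1}\,e(G).
\]
\end{thm}

\begin{thm}[Gr\'osz, Methuku and Tompkins {\cite[Theorem 1.4]{GMT}}]\label{thm:C4}
Let $k\ge2$ be an integer and let $\varepsilon>0$. There is a $C_{2k}$-free graph $G$ with $e(G)>0$ in which every bipartite $C_4$-free subgraph $B$ satisfies
\[
e(B)\le(1+\varepsilon)\left(1-\frac1{2^{k-1}}\right)\frac1{k-1}\,e(G).
\]
\end{thm}

Both the original proof and ours use hypergraphs. A \emph{Berge-cycle} of length $s\ge2$ is formed by distinct hyperedges $h_1,\ldots,h_s$ and distinct vertices $v_1,\ldots,v_s$ with $v_j\in h_j\cap h_{j+1}$ for all $j$, where $h_{s+1}=h_1$. A hypergraph has \emph{girth greater than $g$} if it has no Berge-cycle of length at most $g$. A \emph{$b$-coloring} is any map from the vertex set to $\{1,\ldots,b\}$.

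The graphs in \cite{GMT} are obtained by putting a copy of $K_{2k-1}$ or of $K_{k-1,l}$ on each hyperedge of a hypergraph of large girth, and we use the same building blocks. In \cite{GMT} the hypergraph is random. A hypergeometric tail bound shows that in every coloring, each multiset of colors appears on about the expected number of hyperedges. A second concentration argument gives the same for sequences of colors in oriented hypergraphs. Short Berge-cycles are then counted and removed, and the estimates are shown to survive. Finally, Theorem \ref{thm:C4} needs a comparison with independent random colors and an analysis of three cases.

Two observations let us avoid these steps. First, both theorems depend only on a lower bound for the number of \emph{monochromatic} sets in a suitable family. For $K_{k-1,l}$, these are the $k$-sets made up of the class of size $k-1$ and one more vertex. Second, such a lower bound holds on average inside any large vertex set, however it is colored. So we need no information on how the colors are spread over the hypergraph, and any hypergraph of large girth with sufficiently many large hyperedges will do. This leads to the following statement.

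\begin{thm}\label{thm:copies}
Let $a,b,g\ge2$ be integers, let $\lambda>1-\frac1{b^{a-1}}$, and let $T$ be an $a$-uniform hypergraph with $e(T)>0$. There is a hypergraph $H$ of girth greater than $g$, with hyperedges $h_1,\ldots,h_m$ $(m\ge1)$, and there are copies $T_1,\ldots,T_m$ of $T$ with $V(T_i)\subseteq h_i$, such that in every $b$-coloring of $V(H)$ at most $\lambda m\,e(T)$ of the hyperedges of $T_1,\ldots,T_m$ are non-monochromatic.
\end{thm}

If $T$ is a single hyperedge, then $T_1,\ldots,T_m$ form an $a$-uniform hypergraph of girth greater than $g$, and we recover \cite[Theorem 1.7]{GMT}. The case $a=b=2$ of that result is due to Erd\H os \cite{Er}.

The idea of fixing a hypergraph of large girth and then choosing a copy of a given structure inside each hyperedge belongs to Ne\v set\v ril and R\"odl \cite{NR}, who used it to obtain sparse hypergraphs of large chromatic number. Angel, Kechris and Lyons \cite[Section 5]{AKL} used a quantitative form of it for vertex orderings. To treat all colorings at once we use an exponential moment, as in the usual proof of Chernoff's bound \cite{Ch}. Our proofs do not rely on any of the results cited above.

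\emph{Outline:} Section \ref{sec:hyper} contains the proof of Theorem \ref{thm:copies}. In Section \ref{sec:graphs} we apply it with two choices of $T$ to get Theorems \ref{thm:girth} and \ref{thm:C4}.

\section{Two hypergraph lemmas and proof of Theorem \ref{thm:copies}}\label{sec:hyper}

Both lemmas are standard. A stronger form of the first appears in \cite{NR}; for the form we need, a greedy argument in the spirit of Erd\H os and Sachs \cite{ES} is enough.

\begin{lem}\label{lem:greedy}
For all integers $N,g\ge2$ and $d\ge1$, there is an $N$-uniform hypergraph of girth greater than $g$ with $n$ vertices and $dn$ hyperedges, for some $n\ge1$.
\end{lem}

\begin{proof}
Let $D=2dN$ and $n=2N(DN)^g$. Starting from $n$ isolated vertices, we add hyperedges one at a time, keeping the girth greater than $g$ and all degrees at most $D$. Distances are measured in the graph in which two vertices are adjacent if they lie in a common hyperedge. Thus at most $(DN)^g$ vertices are within distance $g$ of any given vertex.

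Suppose that there are fewer than $dn$ hyperedges so far. The degrees sum to less than $dnN=Dn/2$, so more than $n/2=N(DN)^g$ vertices have degree less than $D$. Among these we can pick, one by one, $N$ vertices at pairwise distances greater than $g$. Add them as a new hyperedge. A Berge-cycle of length at most $g$ through it would join two of its vertices by fewer than $g$ earlier hyperedges, so no such cycle is created.
\end{proof}

\begin{lem}\label{lem:mono}
Let $N\ge a\ge2$. In any $b$-coloring of an $N$-element set, a uniformly random $a$-element subset is monochromatic with probability at least $\frac1{b^{a-1}}-\frac{a^2}N$.
\end{lem}

\begin{proof}
Let $p_1,\ldots,p_b$ be the proportions of the colors, and draw $a$ elements uniformly and independently. By convexity, they all have the same color with probability $\sum_jp_j^a\ge b^{1-a}$. Some element is repeated with probability at most $a^2/N$. So they are distinct and of the same color with probability at least $b^{1-a}-a^2/N$, and conditioning on their being distinct can only increase this probability.
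\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:copies}}}]
Choose $N\ge|V(T)|$ so large that $\mu:=1-\frac1{b^{a-1}}+\frac{a^2}N<\lambda$. Comparing derivatives at $\delta=0$, we can fix $\delta>0$ with $1+\delta\mu<(1+\delta)^\lambda$. Then choose a positive integer $d$ such that
\[
b^{1/d}(1+\delta\mu)\le(1+\delta)^\lambda.
\]
Let $H$ be the $N$-uniform hypergraph given by Lemma \ref{lem:greedy}, with $n$ vertices and $m=dn$ hyperedges $h_1,\ldots,h_m$. Independently for each $i$, let $T_i$ be the image of $T$ under a uniformly random injection $V(T)\to h_i$.

For a $b$-coloring $C$ of $V(H)$, let $X_i(C)\in[0,1]$ be the fraction of the hyperedges of $T_i$ that are non-monochromatic. Each hyperedge of $T$ is mapped to a uniformly random $a$-element subset of $h_i$, so $\E X_i(C)\le\mu$ by Lemma \ref{lem:mono}. Summing over the $b^n=b^{m/d}$ colorings and using independence, we get
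\begin{equation}\label{eq:moment}
\E\left(\sum_C\prod_{i=1}^m\bigl(1+\delta X_i(C)\bigr)\right)\le b^n(1+\delta\mu)^m\le(1+\delta)^{\lambda m}.
\end{equation}
Fix $T_1,\ldots,T_m$ for which the sum in \eqref{eq:moment}, and hence each of its terms, is at most $(1+\delta)^{\lambda m}$. By convexity, $(1+\delta)^x\le1+\delta x$ for $0\le x\le1$. Thus every coloring $C$ satisfies
\[
(1+\delta)^{X_1(C)+\cdots+X_m(C)}\le\prod_{i=1}^m\bigl(1+\delta X_i(C)\bigr)\le(1+\delta)^{\lambda m}.
\]
So $X_1(C)+\cdots+X_m(C)\le\lambda m$, which is the assertion of the theorem.
\end{proof}

\section{Bipartite subgraphs -- Proof of Theorems \ref{thm:girth} and \ref{thm:C4}}\label{sec:graphs}

We first check a routine fact, which is also used in \cite{GMT}.

\begin{prop}\label{prop:union}
Let $k\ge2$, let $h_1,\ldots,h_m$ be the hyperedges of a hypergraph of girth greater than $2k$, and let $F_i$ be a $C_{2k}$-free graph with $V(F_i)\subseteq h_i$ for each $i$. Then the $F_i$ are edge-disjoint and their union is $C_{2k}$-free.
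\end{prop}

\begin{proof}
An edge common to two of the $F_i$ would give a Berge-cycle of length $2$. A $C_{2k}$ in the union must use at least two of the $F_i$. Cut it into maximal paths that each lie in one $F_i$, and follow these paths around the cycle until some index $i$ recurs for the first time. The hyperedges met from the first occurrence of $i$ to the second, together with the vertices at which one path gives way to the next, form a Berge-cycle of length at most $2k$. This is a contradiction.
\end{proof}

In both proofs below, we color the two classes of a bipartite subgraph $B$ with different colors and extend this arbitrarily to a $2$-coloring of $V(H)$. A monochromatic set then contains no edge of $B$.

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:girth}}}]
Let $T$ be a single hyperedge on $a=2k-1$ vertices, and apply Theorem \ref{thm:copies} with $b=2$, $g=2k$ and $\lambda=(1+\varepsilon)(1-2^{2-2k})$. Let $G$ be the union of the complete graphs on $V(T_1),\ldots,V(T_m)$. By Proposition \ref{prop:union}, $G$ is $C_{2k}$-free and $e(G)=\binom{2k-1}2m$.

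Let $B\subseteq G$ be bipartite and of girth greater than $2k$. Inside each of the $m$ cliques, $B$ is a forest, so it has at most $2k-2$ edges there, and it has none if the clique is monochromatic. At most $\lambda m$ of the cliques are non-monochromatic, so
\[
e(B)\le(2k-2)\lambda m=\lambda\,\frac2{2k-1}\,e(G).\qedhere
\]
\end{proof}

The second proof uses the familiar count of pairs with a common neighbor in a $C_4$-free graph; compare \cite[Proposition 5]{KO}.

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:C4}}}]
Let $\lambda=(1+\frac\varepsilon2)(1-2^{1-k})$, and choose a positive integer $l$ with
\[
\lambda+\frac1l\binom{k-1}2\le(1+\varepsilon)(1-2^{1-k}).
\]
Take disjoint sets $A$ and $W$ of sizes $k-1$ and $l$, and let $T$ have the $l$ hyperedges $A\cup\{w\}$, $w\in W$. Apply Theorem \ref{thm:copies} with $a=k$, $b=2$ and $g=2k$, and let $A_i$ and $W_i$ be the images of $A$ and $W$ in $T_i$. Let $G$ be the union of the complete bipartite graphs between $A_i$ and $W_i$. Each of them is $C_{2k}$-free because $|A_i|<k$. By Proposition \ref{prop:union}, $G$ is $C_{2k}$-free and $e(G)=(k-1)lm$.

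Let $B\subseteq G$ be bipartite and $C_4$-free. For $w\in W_i$, let $r_i(w)$ be the number of edges of $B$ from $w$ to $A_i$. Two vertices of $A_i$ have at most one common neighbor in $B$, so
\[
\sum_{w\in W_i}\binom{r_i(w)}2\le\binom{k-1}2.
\]
If $r_i(w)>0$, then $A_i\cup\{w\}$ is non-monochromatic, so this happens for at most $\lambda lm$ pairs $(i,w)$. Applying to these pairs the inequality $r\le1+\binom r2$, valid for all positive integers $r$, we obtain
\[
e(B)=\sum_{i=1}^m\sum_{w\in W_i}r_i(w)\le\lambda lm+\binom{k-1}2m\le(1+\varepsilon)\left(1-\frac1{2^{k-1}}\right)\frac{e(G)}{k-1}.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{AKL}
O. Angel, A. S. Kechris and R. Lyons.
Random orderings and unique ergodicity of automorphism groups.
\emph{J. Eur. Math. Soc.}, 16:2059--2095, 2014.

\bibitem{Ch}
H. Chernoff.
A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations.
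\emph{Ann. Math. Statist.}, 23:493--507, 1952.

\bibitem{Er}
P. Erd\H os.
On bipartite subgraphs of graphs (in Hungarian).
\emph{Mat. Lapok}, 18:283--288, 1967.

\bibitem{ES}
P. Erd\H os and H. Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12:251--257, 1963.

\bibitem{GMT}
D. Gr\'osz, A. Methuku and C. Tompkins.
On subgraphs of $C_{2k}$-free graphs and a problem of K\"uhn and Osthus.
\emph{Combin. Probab. Comput.}, 29:436--454, 2020.
Theorem numbers refer to arXiv:1708.05454.

\bibitem{Gy}
E. Gy\H ori.
$C_6$-free bipartite graphs and product representation of squares.
\emph{Discrete Math.}, 165/166:371--375, 1997.

\bibitem{GKT}
E. Gy\H ori, S. Kensell and C. Tompkins.
Making a $C_6$-free graph $C_4$-free and bipartite.
\emph{Discrete Appl. Math.}, 209:133--136, 2016.

\bibitem{KO}
D. K\"uhn and D. Osthus.
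Four-cycles in graphs without a given even cycle.
\emph{J. Graph Theory}, 48:147--156, 2005.

\bibitem{NR}
J. Ne\v set\v ril and V. R\"odl.
On a probabilistic graph-theoretical method.
\emph{Proc. Amer. Math. Soc.}, 72:417--421, 1978.

\end{thebibliography}

\end{document}
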